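\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Exact Besicovitch-Stability Exponent\\of the Enhanced Robinson Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gayral and Sablik proved that an enhanced version of the Robinson tiling is stable for the Besicovitch distance under an $\epsilon$-Bernoulli noise, with speed $O(\epsilon^{1/3})$. We determine the optimal speed up to a constant factor. It is $\epsilon^\gamma$, where
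\[
\gamma=\frac{\ln 2}{\ln 3}\left(1+\frac{\ln(3/2)}{\ln(1+\sqrt2)}\right)\approx 0.921 .
\]
In particular, this tiling is not linearly stable. The exponent comes from two kinds of defects, which climb the hierarchy of the tiling with growth rates $3$ and $1+\sqrt2$.
\end{abstract}

\section{Introduction}

A subshift of finite type (\emph{SFT}) is the set of all colourings of $\Z^2$ that avoid a finite list of patterns. Since the work of Berger~\cite{Ber66} and Robinson~\cite{Rob71}, it has been known that such local rules can force a hierarchical structure and exclude every periodic configuration. These \emph{aperiodic} SFTs serve as models of quasicrystals and as supports for computations. In both roles, one wants to know how much of the structure is left when the rules are occasionally broken.

Suppose that each cell is exempted from the rules with probability $\epsilon$, independently of the others. Durand, Romashchenko and Shen~\cite{DRS12} built an aperiodic SFT whose noisy configurations are close to valid ones, in the sense that they differ on a set of small density. Gayral and Sablik~\cite{GS23} made this quantitative: an SFT is \emph{$f$-stable} if its noisy invariant measures lie within Besicovitch distance $f(\epsilon)$ of its non-noisy ones. They proved that periodic SFTs of $\Z^2$ are linearly stable, and that a $56$-tile enhancement of the Robinson tiling is $f$-stable with $f(\epsilon)=48\sqrt[3]{6\epsilon}$~\cite[Theorem 7.9]{GS23}. They also asked whether an aperiodic SFT can be linearly stable. In a second article~\cite[Section 4]{GS22}, they explained why the exponent $\frac13$ is the natural limit of their method for hierarchical tilings of the plane, and asked whether it can be exceeded. We know of no later improvement for this tileset.

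Defects in Robinson tilings have been studied from other angles. Mi\k{e}kisz and Radin~\cite{MR86} observed that a long line of arrows can be reversed while breaking the rules only at its ends. Mi\k{e}kisz~\cite{Mie97} analysed a modified Robinson tileset one level at a time in order to control the frequencies of tiles, and Watson and Cubitt~\cite{WC21} bounded the number of Robinson squares that a given number of defects can destroy. These results count patterns, whereas the Besicovitch distance also sees their positions.

In this paper, we find the true speed of stability of the enhanced Robinson tiling. With $\gamma\approx0.921$ as in the abstract, we prove in Theorem~\ref{thm:main} that
\[
c\,\epsilon^\gamma\leq\sup_{\mu\in\M_\F^\B(\epsilon)}d_B(\mu,\M_\F)\leq C\,\epsilon^\gamma\qquad\text{for all }\epsilon\in[0,1].
\]
The upper bound does not need any invariance: for almost every noise, it holds for all the compatible configurations at once.

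The exponent arises as follows. A Robinson tiling is made of lines of all levels, and those of level $k$ cover a fraction of order $2^{-k}$ of the plane. Along these lines, arrows leave crosses and meet halfway. A noisy cell can absorb two arrows and thus move their meeting point. One of them then runs through a line of higher level, whose meeting point moves in turn. At level $k$, about $3^k$ cells can trigger this, so beyond the level $k_0\approx\log_3(1/\epsilon)$ arrows can be made to meet almost anywhere. This freedom is not enough to destroy the hierarchy. However, it allows a noisy cell on a line of level $k_0$ to create an \emph{extra cross}, and this second defect also climbs the hierarchy, with growth rate $\tau=1+\sqrt2$. About $2^{k_0}\tau^{k-k_0}$ cells can create an extra cross at level $k$. The structure gives way at the level $K$ where this number reaches $1/\epsilon$, and then $2^{-K}$ is of order $\epsilon^\gamma$.

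In Section~\ref{sec:framework} we recall the noisy framework and write the tileset in coordinates. In Section~\ref{sec:hierarchy} we describe its hierarchy and compute the two growth rates. In Section~\ref{sec:lower} we combine the two defects into noisy configurations that are far from all valid ones. In Section~\ref{sec:rigidity} we show that an isolated defect can do nothing else. In Section~\ref{sec:upper} we deduce the matching upper bound. There we use a percolation argument as in~\cite{GS23}, together with the multiscale principle of~\cite{DRS12} that only nearby pairs of errors are dangerous.

\section{Noisy Framework and Enhanced Robinson Tiles}\label{sec:framework}

Distances in $\Z^2$ are taken for the supremum norm, and $B_n=[-n,n]^2\cap\Z^2$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. We write $u\asymp v$ when $cv\leq u\leq Cv$.

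\subsection{Noisy Framework}

The following notions are those of~\cite{GS23}. Let $\F$ be a finite set of forbidden patterns on a finite alphabet $\A$. We denote by $\Omega_\F\subset\A^{\Z^2}$ the corresponding SFT, and by $\M_\F$ its set of shift-invariant probability measures.

\begin{definition}[Noisy Tilings]
Let $E\subset\Z^2$. Its cells are called \emph{holes} (they are the obscured cells of~\cite{GS23}), and the other cells are \emph{clear}. A configuration $\omega\in\A^{\Z^2}$ is an \emph{$E$-tiling} if each occurrence of a forbidden pattern in $\omega$ contains a hole.

Under $\Prob_\epsilon$, the cells are holes independently with probability $\epsilon$. The set $\M_\F^\B(\epsilon)$ consists of the laws of $\omega$, where $(\omega,E)$ is a shift-invariant random pair such that $\omega$ is almost surely an $E$-tiling and $E$ has law $\Prob_{\epsilon'}$ for some $\epsilon'\leq\epsilon$.
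\end{definition}

\begin{definition}[Besicovitch Distance]
For two configurations, $d_H(\omega,\omega')$ is the upper density, along the boxes $B_n$, of the set of cells where they differ. For two shift-invariant measures, $d_B(\mu,\nu)$ is the infimum of $\int d_H\,\mathrm{d}\lambda$ over their shift-invariant couplings $\lambda$.
\end{definition}

We will use Harris' inequality~\cite{Har60}: under $\Prob_\epsilon$, two increasing events are positively correlated, and so are two decreasing events.

\subsection{The Tileset in Coordinates}

Each side of a tile carries an arrow, which either enters or leaves the tile and has a \emph{label} in $\{\pm1\}^2$. The directions right and up are denoted by $+1$, left and down by $-1$.

\begin{definition}[Enhanced Robinson Tiles]\label{def:tiles}
The alphabet $\A$ consists of the following $8+24+24$ tiles.
\begin{itemize}
\item A \emph{cross} of orientation $(a,b)$ emits four arrows labelled $(a,b)$. It is either \emph{plain} or \emph{bumpy}.
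\item A \emph{vertical arm} lets a vertical arrow of any label pass through it, in a direction $s$. It receives an arrow labelled $(a,b)$ from the left and an arrow labelled $(-a,b)$ from the right. If $a=+1$, we require $s=-b$.
\item A \emph{horizontal arm} lets a horizontal arrow of any label pass through it, in a direction $s$. It receives an arrow labelled $(a,b)$ from below and an arrow labelled $(a,-b)$ from above. If $b=+1$, we require $s=-a$.
\end{itemize}
From now on, $\F$ forbids two adjacent tiles that disagree on the direction or the label of their common arrow, and any $2\times2$ square that does not contain exactly one bumpy cross.
\end{definition}

We refer to the two requirements on $s$ as the \emph{black rule}. The tileset is invariant under the symmetries of the square, acting on the labels as on vectors, so we will often treat only the horizontal case.

\begin{remark}[Labels and Colours]
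This is the tileset of~\cite[Section 7.2]{GS23}, with labels in place of drawings. The direction of an arrow encodes the bump or dent of a side. A horizontal arrow labelled $(a,b)$ is a black line if it has direction $a$, and then $b$ tells on which side this line lies. Otherwise, it is a red dashed line if $ab=+1$ and a blue dotted line if $ab=-1$. Vertical arrows are obtained by rotation. Thus the cross $(+1,-1)$ is black to the right and downwards, blue to the left and red upwards, and an arm receives either two black lines or a red and a blue one. Our proofs only use Definition~\ref{def:tiles}.
\end{remark}

In an $E$-tiling, the words \emph{cross} and \emph{arm} will always refer to clear cells. On a horizontal or vertical segment, a \emph{sink} is an arm perpendicular to the segment. The next lemma is read directly on the tiles.

\begin{lemma}[Conservation along Lines]\label{lem:lines}
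Follow from left to right a horizontal segment without holes in an $E$-tiling.
\begin{enumerate}
\item The direction of the horizontal arrows switches from $-1$ to $+1$ exactly at the crosses, and from $+1$ to $-1$ exactly at the sinks. Hence crosses and sinks alternate.
\item The second coordinate of their labels is constant, and the first one changes exactly at the sinks. Hence consecutive crosses have orientations $(a,b)$ and $(-a,b)$.
\end{enumerate}
The same holds on vertical segments, with the two coordinates exchanged.
\end{lemma}

\section{The Hierarchy and Its Two Growth Rates}\label{sec:hierarchy}

\subsection{Standard Tilings}

\begin{definition}[Phases, Levels and Signs]
A \emph{phase} is a pair $\xi=(\xi_1,\xi_2)$ of $2$-adic integers, neither of which is in $\Z$. Write $x+\xi_1=2^ku$ with $u$ odd. The column $x$ has \emph{level} $k$, and \emph{sign} $+1$ or $-1$ according as $u\equiv1$ or $u\equiv3\pmod4$. Rows are treated likewise, using $\xi_2$. The \emph{signs} of a cell are the pair formed by the sign of its column and that of its row.

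We denote by $\G_k$ the union of the lines (rows and columns) of level at least $k$, and by $\Lambda_k$ the set of cells whose two lines have level at least $k$.
\end{definition}

\begin{definition}[Nodes and Edges]
A \emph{$k$-node} is a cell whose two lines have level $k$. A \emph{$k$-edge} is a closed segment, of length $2^{k+1}$, joining two consecutive $k$-nodes of a line. The perpendicular line through its midpoint $M$ has level greater than $k$. The edge is \emph{black} if this level is $k+1$, and \emph{coloured} otherwise.

The \emph{halves} of the edge are the two open segments between $M$ and its ends. For $k=0$ they are empty, but are still told apart by their ends. The \emph{sign} of a half $h$ is that of the perpendicular line through its end, and the other half is denoted by $\bar h$.
\end{definition}

Let us list a few facts, all of which follow from the definition of the signs.
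\begin{itemize}
\item The two halves of an edge have opposite signs. The left (or bottom) half has sign $+1$ exactly when the edge is black.
\item A cell $t$ that is not a node is the midpoint of a unique edge $e(t)$. It also lies in a half of a unique edge, the \emph{parent} of $e(t)$, which is perpendicular to $e(t)$ and has a higher level. This makes the edges into a forest. The descendants of a $k$-edge stay within distance $2^k$ of its midpoint.
\item For $k\geq1$, the central cell $Q$ of a half of a $k$-edge is called its \emph{quarter point}. It is the midpoint of a black $(k-1)$-edge. The other cells of the half are midpoints of coloured edges. There are $2^{k-1-l}$ of these edges at each level $l\leq k-2$, and the lines that carry them have alternating signs.
\end{itemize}

\begin{definition}[Standard Tiling]
In the \emph{standard tiling} $\omega^\xi$, each node carries the cross whose orientation is the pair of its signs, and this cross is bumpy exactly at level $0$. Along each edge, the arrows emitted by the two ends run until the midpoint.
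\end{definition}

This is an element of $\Omega_\F$. Indeed, the midpoint $(x,y)$ of a horizontal $k$-edge receives labels $(a,b)$ and $(-a,b)$. If $a=+1$, the edge is black and $(x,y+2^kb)$ is a $(k+1)$-node, so the vertical arrow has direction $-b$. In other words, the black rule says that the arrow through a quarter point leads away from the nearest end. Shifting $\omega^\xi$ by $z\in\Z^2$ gives $\omega^{\xi+z}$.

The next lemma is essentially~\cite[Proposition 7.7]{GS23}. We include a proof in our notation.

\begin{lemma}[Local Structure]\label{lem:local}
For each $K\geq0$ there is an integer $\rho_K$ with the following property. If $\omega$ is an $E$-tiling and $z+B_{n+\rho_K}$ contains no hole, then there is a phase $\xi$ such that, inside $z+B_n$:
\begin{itemize}
\item the bumpy crosses are exactly the $0$-nodes, and $\omega=\omega^\xi$ outside $\G_{K+1}$;
\item each cell of $\G_{K+1}\setminus\Lambda_{K+1}$ is an arm parallel to its line of level greater than $K$.
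\end{itemize}
\end{lemma}

\begin{proof}
Each step below discards a boundary layer whose width does not depend on $n$.

We first exclude two bumpy crosses a knight's move apart, say at $(0,0)$ and $(2,1)$. The rule on $2\times2$ squares would force bumpy crosses at $(0,2),(2,3),(0,4)$ and so on, and also in every other cell of column $-2$. Each cell of column $1$ is then next to a cross, so is not a cross. This column has at most one sink, and we restrict to a long range of rows in which it has none. There, column $1$ consists of vertical arms. For odd $y$, the cell $(0,y)$ lies between two crosses, so it is a horizontal arm, and it points to the right. Hence $(-1,y)$ emits to the right, and is a cross or a sink of column $-1$. For even $y$, the cell $(-1,y)$ is not a cross. By Lemma~\ref{lem:lines}, column $-1$ has crosses in some odd rows, so the bumpy crosses of column $-2$ are in the even rows. The cells $(-1,y)$ with $y$ even are therefore vertical arms, and column $-1$ has consecutive crosses at $(-1,y)$ and $(-1,y+4)$ for some odd $y$. Their orientations have opposite second coordinates, while those of $(2,y)$ and $(2,y+4)$ have equal ones. This contradicts the conservation along rows.

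Without knight's moves, the rule on $2\times2$ squares forces the bumpy crosses to form a coset of $2\Z^2$. This fixes $\xi$ modulo $2$.

Suppose now that $\xi$ is fixed modulo $2^{k+1}$, that the $k$-nodes are crosses, and that each cell of $\G_k\setminus\Lambda_k$ is an arm parallel to its line of level at least $k$. We have just obtained this for $k=0$. The arrows emitted by the ends of a $k$-edge reach its midpoint, which must be a sink. By Lemma~\ref{lem:lines}, we can choose $\xi$ modulo $2^{k+2}$ so that the orientations of the $k$-nodes are their signs. Each cell of $\G_{k+1}\setminus\Lambda_{k+1}$ is now an arm parallel to its line of level greater than $k$. By the black rule, the four quarter points around a $(k+1)$-node point away from it, so this node is a cross. This completes the induction.
\end{proof}

\subsection{Drains and Relays}

We now attach two objects to each half of an edge. The drain will list the cells where a hole allows an arrow to enter this half from the midpoint. The relay tree will list the paths along which an extra cross can climb.

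\begin{definition}[Drain]
Let $h$ be a half of a $k$-edge $e$ with midpoint $M$. For $t\in h$, we declare both halves of $e(t)$ \emph{permitted} if $e$ is coloured. If $e$ is black and lies on a line of sign $s$, only the half of $e(t)$ in direction $-s$ is permitted.

For $k=0$, the \emph{drain} $D(h)$ consists of the end of $h$. For $k\geq1$, with $Q$ the quarter point of $h$,
\[
D(h)=(M,Q]\ \cup\bigcup_{t\in(M,Q]}\ \bigcup_{h'\text{ permitted half of }e(t)}D(h') .
\]
\end{definition}

\begin{definition}[Relays]
A cell $t$ of a half $h$ is a \emph{relay} of $h$ if the perpendicular line through $t$ has the sign opposite to that of $h$. We then denote by $h[t]$ the half of $e(t)$ whose sign is that of the line carrying $h$. The \emph{relay tree} of $h$ consists of $h$ and, recursively, of the relay trees of the halves $h[t]$.
\end{definition}

\begin{lemma}[Growth Rates]\label{lem:growth}
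Let $\tau=1+\sqrt2$, and let $h$ be a half of a $k$-edge $e$.
\begin{enumerate}
\item We have $|D(h)|\leq3^k$. If $e$ is coloured, then $|D(h)|\geq3^k/5$.
\item The relay tree of $h$ has at most $C\tau^{k-j}$ halves of level $j$. If $e$ is coloured, all of them belong to coloured edges, and for $j\leq k-2$ their number $N_{k-j}$ satisfies $N_{k-j}\asymp\tau^{k-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count the cells of $D(h)$ with multiplicity, and call the result $u_k$ for a coloured edge and $u'_k$ for a black one. Only the $0$-nodes can be counted several times, and at most four times each. We have $u_0=u_0'=1$, and for $k\geq1$,
\[
u_k=2^{k-1}+2w_k,\qquad u'_k=2^{k-1}+w_k,\qquad\text{where } w_k=u'_{k-1}+\sum_{l\leq k-2}2^{k-2-l}u_l .
\]
Since $2u'_k=u_k+2^{k-1}$, we obtain $u_k=3\cdot2^{k-2}+\sum_{l<k}2^{k-1-l}u_l$ for $k\geq2$, and thus $u_{k+1}=3u_k$. As $u_1=3$ and $u_2=8$, we have $\frac893^k\leq u_k\leq3^k$ for all $k$. Together with $u'_k\leq u_k$, this gives the first item.

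For each $l\leq k-2$, exactly $2^{k-2-l}$ relays of $h$ are midpoints of $l$-edges. The perpendicular line through the quarter point has sign $-1$ in a left or bottom half, and $+1$ in a right or top half. So the quarter point is a relay exactly when $e$ is black. In the coloured case, this gives
\[
N_0=1,\qquad N_1=0,\qquad N_n=\sum_{r=2}^n2^{r-2}N_{n-r},
\]
whence $N_n=2N_{n-1}+N_{n-2}$ and $N_n\asymp\tau^n$ for $n\geq2$. In the black case, the corresponding numbers satisfy $N'_0=1$ and $N'_n=N_n+N'_{n-1}$, so $N'_n\leq C\tau^n$.
\end{proof}

For the rest of the paper, given $0<\epsilon<1$, we set
\[
k_0=\lceil\log_3(1/\epsilon)\rceil,\qquad\eta=(2/\tau)^{k_0}\epsilon,\qquad\gamma=\frac{\ln2\,\ln(3\tau/2)}{\ln3\,\ln\tau}.
\]
This is the exponent of the abstract, and $\gamma<1$ because $\tau>2$. As $\eta\asymp\epsilon^{\ln(3\tau/2)/\ln3}$, we have
\begin{equation}\label{eq:scale}
\eta\tau^k\asymp1\quad\Longrightarrow\quad2^{-k}\asymp\epsilon^\gamma .
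\end{equation}

\section{Lower Bound through Extra Crosses}\label{sec:lower}

\subsection{Rewiring an Edge}

We fix a phase $\xi$ and a set of holes $E$, and we modify the arrows of $\omega^\xi$. Suppose that, after modification, the clear nodes still emit their standard arrows and the four arrows around each clear cell form a tile. We then obtain an $E$-tiling by placing these tiles, with bumpy crosses at the $0$-nodes only. At a hole whose arrows do not form a tile, we keep the tile of $\omega^\xi$.

\begin{definition}[Rewiring]
A \emph{rewiring} of an edge $e$ is a modification of the arrows along $e$ and its descendants, such that the clear nodes still emit their standard arrows, and the four arrows around each clear cell in a half of one of these edges form a tile.
\end{definition}

Nothing is required at the midpoint of $e$. Distinct children of an edge can be rewired independently. Note also that any arrow may cross an unmodified coloured edge at its midpoint. For an unmodified black edge, the label of that arrow is free but its direction must remain standard.

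\begin{lemma}[Draining]\label{lem:draining}
Let $h$ be a half of $e$ such that $D(h)$ contains a hole. Then $e$ has a rewiring in which the arrow emitted by the end of $\bar h$ passes through the midpoint $M$ and enters $h$.
\end{lemma}

\begin{proof}
At level $0$, the arrow ends in the hole. At higher levels, some $t\in(M,Q]$ either is a hole, or is such that $D(h')$ contains a hole for a permitted half $h'$ of $e(t)$. Extend the arrow until $t$. The cells strictly between $M$ and $t$ are midpoints of coloured edges, so they accept it. If $t$ is a hole, we are done. Otherwise, we rewire $e(t)$ by induction. The cell $t$ then receives the two standard labels of $e$ and is crossed in a permitted direction, so it is an arm.
\end{proof}

We say that the midpoint $t$ of a coloured $l$-edge is \emph{open} if the drains of both halves contain holes. By Lemma~\ref{lem:draining}, an arrow can then cross $t$ along $e(t)$ in either direction. So $t$ can be made a sink of the parent edge, for any pair of labels allowed by Lemma~\ref{lem:lines}. By Lemma~\ref{lem:growth},
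\begin{equation}\label{eq:open}
\Prob_\epsilon(t\text{ is not open})\leq2\exp\left(-3^l\epsilon/5\right)\leq2\exp\left(-3^{l-k_0}/5\right).
\end{equation}

\subsection{Propagation of an Extra Cross}

We say that the midpoint $M$ of a coloured edge $e$ is \emph{convertible} if $e$ has a rewiring in which $M$ emits two arrows along $e$, both labelled by the signs of $M$. Such a cell can be made a cross of the parent edge. Being open and being convertible are increasing events that depend on finitely many cells.

\begin{lemma}[Extra Crosses]\label{lem:extra}
For $\epsilon$ small enough, there is a level $i\geq k_0+2$ with $\eta\tau^i\asymp1$ such that the midpoint of a coloured $i$-edge is convertible with probability at least $\frac18$.
\end{lemma}

\begin{proof}
Let $M$ be the midpoint of a coloured $k$-edge $e$. Denote by $h(M)$ the half of $e$ whose sign is that of the perpendicular line through $M$, by $A$ its end, by $Q$ its quarter point, and by $A'$ the other end of $e$. We have two ways to convert $M$.

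First, let $k\geq2$. Suppose that some $p\in(M,Q)$ is a hole, and that the cell $s$ at distance $2^{k-2}$ from $M$ in the other half is open. We use the arrows
\[
A\longrightarrow p\longleftarrow M\longrightarrow s\longleftarrow A' .
\]
The labels match at $s$, because the perpendicular lines through $M$ and $A'$ have opposite signs. No arrow is reversed at a quarter point, so this yields a rewiring.

Second, suppose that a relay $t$ of $h(M)$ is convertible, and that $e(t)$ has level $l\geq1$. Recall that $l\leq k-2$. Let $s_1$ be the cell at distance $2^{l-1}$ from $t$ towards $A$, and let $s_2,s_3$ be the two cells of $e$ at distance $2^{l-1}$ from $M$. They are midpoints of coloured $(l-1)$-edges. If all three are open, we use the arrows
\[
A\longrightarrow s_1\longleftarrow t\longrightarrow s_2\longleftarrow M\longrightarrow s_3\longleftarrow A' .
\]
The perpendicular lines through $A,t,M,A'$ have alternating signs, so the labels match at the three sinks. The reversed stretches $(s_1,t)$, $(s_2,M)$ and $(M,s_3)$ contain no quarter point. So $M$ is convertible. Note that $h(t)=h(M)[t]$, so that iterating this rule follows the relay tree of $h(M)$.

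By~\eqref{eq:open}, we can fix an absolute integer $n_0\geq2$ such that $j=k_0+n_0$ satisfies
\[
\sum_{l\geq j-2}6\exp\left(-3^l\epsilon/5\right)\leq\tfrac12 .
\]
Let $i\geq j+2$ be the least integer such that $m=N_{i-j}(2^{j-1}-1)\epsilon\geq1$. Since $2^j\epsilon\to0$ as $\epsilon\to0$, Lemma~\ref{lem:growth} gives $\tau^{i-j}2^j\epsilon\asymp1$, that is, $\eta\tau^i\asymp1$.

Take now $k=i$. Each half of level $j$ in the relay tree of $h(M)$ offers $2^{j-1}-1$ positions $p$ for the first rule, and all these positions are distinct. Call $p$ \emph{successful} if it is a hole and all the cells required by the two rules, on the way from $p$ up to $M$, are open. There are at most three such cells at each level $l\geq j-2$. By Harris' inequality, $p$ is successful with probability at least $\epsilon/2$. Let $X$ count the successful positions, and let $Y\geq X$ count the positions that are holes. Then $\Exp X\geq m/2$ and $\Exp X^2\leq\Exp Y^2\leq m+m^2\leq2m^2$. The Cauchy--Schwarz inequality gives $\Prob_\epsilon(X>0)\geq\frac18$, and $M$ is convertible on this event.
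\end{proof}

\subsection{Distance to the Valid Tilings}

Two extra crosses on the same edge compensate each other, so the damage stops there.

\begin{proposition}[Lower Bound]\label{prop:lower}
For $\epsilon$ small enough, there is a measurable shift-equivariant map $(\xi,E)\mapsto\omega$, where $\omega$ is an $E$-tiling, such that for each $\xi$ and $\Prob_\epsilon$-almost every $E$,
\[
d_H(\omega,\omega')\geq c\,\epsilon^\gamma\quad\text{for all }\omega'\in\Omega_\F .
\]
\end{proposition}

\begin{proof}
Let $i$ be given by Lemma~\ref{lem:extra}, and consider a horizontal coloured $(i+2)$-edge. Measure the positions on it from its left end $A$, in units of $2^i$. The quarter points are at $2$ and $6$, the midpoint $M$ is at $4$, and the right end $A'$ is at $8$. Let $s_1,t_1,s_2,t_2$ be the cells at positions $\frac12,1,\frac52,3$. The columns of $A,t_1,t_2$ have signs $-1,+1,-1$.

By Harris' inequality and~\eqref{eq:open}, with probability at least $2^{-8}$, the cells $t_1,t_2$ are convertible and $s_1,s_2$ are open. In that case, we rewire the edge as
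\[
A\longrightarrow s_1\longleftarrow t_1\longrightarrow s_2\longleftarrow t_2\longrightarrow M\longleftarrow A' .
\]
The directions at the quarter points are unchanged. The cells $t_2$ and $A$ have the same signs, so $M$ receives its standard labels. We do this on all such edges at once, which is possible since they have no common descendant. Among the finitely many suitable rewirings of an edge, we pick the first one for a fixed order on patterns. This defines the $E$-tiling $\omega$.

On a rewired edge, the first $2^{i+2}$ horizontal arrows form five runs of alternating directions, each of length at least $2^{i-1}$. The last $2^{i+2}$ arrows all point to the left. Let $\omega'\in\Omega_\F$, and apply Lemma~\ref{lem:local} to $\omega'$ around this edge, with $K=i+1$. For the resulting phase, there are two cases.
\begin{itemize}
\item The row has level $l\leq i+1$. Then the direction in $\omega'$ alternates every $2^l$ arrows, so it is wrong on half of the last $2^{i+2}$ arrows.
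\item The row has level at least $i+2$. Then the direction in $\omega'$ changes at most once among the first $2^{i+2}$ arrows. It is constant on the first two runs or on the last two, so it is wrong on an entire run.
\end{itemize}
In both cases, $\omega$ and $\omega'$ differ on at least $2^{i-1}$ cells of $[A,A')$. By the ergodic theorem, the rewired edges almost surely have density at least $c4^{-i}$. Hence $d_H(\omega,\omega')\geq c2^{-i}$, and we conclude with~\eqref{eq:scale}.
\end{proof}

\section{Rigidity around Isolated Flaws}\label{sec:rigidity}

We now turn to the upper bound. This section is deterministic. We mark the cells where the construction of Section~\ref{sec:lower} could produce an extra cross, and we prove that, as long as these marks stay far apart, the nodes are standard and no other extra cross occurs.

\subsection{Flaws and Collisions}

Let $L=32+4\rho_0$, with $\rho_0$ as in Lemma~\ref{lem:local}. The following notions depend on the phase $\xi$, on $E$ and on $k_0$, but not on any $E$-tiling.

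\begin{definition}[Flaws]
A half $h$ of a $j$-edge is \emph{primed} if it contains a hole and, in the case $j<k_0$, the drain $D(\bar h)$ also contains a hole. A half is \emph{active} if its relay tree contains a primed half. The midpoint of an edge is \emph{active} if one of the two halves is.

A \emph{$k$-flaw} is a cell of $\G_k$ that is a hole, or the active midpoint of an edge of level less than $k$.
\end{definition}

\begin{definition}[Collisions and Good Cells]
There is a \emph{$k$-collision} at $z$ in each of the following two cases:
\begin{enumerate}
\item[(a)] $z$ is a $k$-flaw, and $z+B_{2L2^k}$ contains another $k$-flaw;
\item[(b)] $z$ is a hole at the end of a half $h$ of a $k$-edge, and $D(\bar h)$ contains a hole.
\end{enumerate}
A cell $z$ is \emph{$k$-good} if $z+B_{L2^k}$ contains no $j$-collision with $j\leq k$.
\end{definition}

In particular, there is at most one $k$-flaw within distance $L2^k$ of a $k$-good cell.

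\subsection{Propagation of the Standard Structure}

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $\omega$ be an $E$-tiling, and let $z_0$ be a $K$-good cell. Assume that $z_0+B_{L2^K}$ contains no hole, and that $\omega=\omega^\xi$ at all the nodes of level at most $K$ in this box. For $k\leq K$, let $G_k$ be the connected component of $z_0$ in the set of $k$-good cells. Then the following holds for all $k\leq K$.
\begin{enumerate}
\item[$(\mathrm A_k)$] Each clear $k$-node within distance $2^k$ of $G_k$ carries its standard cross.
\item[$(\mathrm B_k)$] Suppose that the midpoint $M\in G_k$ of a horizontal $k$-edge is a cross, of orientation $(a,b)$. Then $b$ is the sign of its row, and the half of sign $a$ is active. The same holds for vertical edges, with the coordinates exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
The definition of good cells gives
\begin{equation}\label{eq:nested}
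G_k+B_{L2^{k-1}}\subset G_{k-1}\subset\dots\subset G_0\qquad(1\leq k\leq K).
\end{equation}
We argue by induction on $k$, and assume $(\mathrm A_j)$ and $(\mathrm B_j)$ for all $j<k$. By~\eqref{eq:nested}, for each $j\leq k$, any cross of $\G_j\setminus\Lambda_j$ within distance $8\cdot2^j$ of $G_j$ is a $j$-flaw.

Call a $j$-edge \emph{controlled} if its midpoint is in $G_j$ and $(\mathrm A_j)$ has been established. Such an edge contains at most one $j$-flaw, its clear ends are standard crosses, and any cross in one of its halves is a $j$-flaw. Its descendants are controlled too. We will use the following observation several times.

\begin{quote}
$(*)$ Let $t$ be a sink of a controlled edge $e$. Suppose that one of the two parts of $e\setminus\{t\}$ contains no hole, and no cross other than its end. Then $t$ receives the two standard labels of $e$. In particular, if $e$ is black and lies on a line of sign $s$, then $t$ points in direction $-s$. The hypothesis holds whenever the midpoint of $e$ is an arm.
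\end{quote}
Indeed, by Lemma~\ref{lem:lines}, the arrow emitted by the end of that part reaches $t$, and its label determines the opposite one. If the midpoint is an arm, then all the holes and interior crosses of $e$ are flaws, so one of the two parts contains none.

\medskip\noindent
\emph{Step 1: for $z\in G_k$, the clear $k$-nodes of $z+B_{7\cdot2^k}$ are crosses.}

Let first $k=0$. We show that the clear cells of $z+B_8$ are bumpy exactly on a coset of $2\Z^2$. If there is no hole within distance $8+\rho_0$ of $z$, this is Lemma~\ref{lem:local}. Otherwise, let $p$ be this hole, which is the only one in $z+B_L$. The box $p+B_{17+2\rho_0}$ contains $z+B_8$. For each cell $u$ on its boundary, Lemma~\ref{lem:local} applies to $u+B_1$, and neighbouring boundary cells give the same coset. In a clear $2\times2$ square, three cells determine whether the fourth one is bumpy. Sweeping the box from its bottom-left corner, we find that all the cells outside $p+\N^2$ follow the coset, where $\N=\{0,1,\dots\}$. Sweeping from its top-right corner, we find the same outside $p-\N^2$. This covers all the cells but $p$.

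Neighbouring cells of $G_0$ give the same coset, and at $z_0$ it is the set of $0$-nodes. So the bumpy crosses of $G_0+B_8$ are exactly its clear $0$-nodes.

Let now $k\geq1$, and let $X$ be a clear $k$-node of $z+B_{7\cdot2^k}$. At least three of the four segments $(X,Q]$, which join $X$ to the nearest quarter points, contain no $k$-flaw. Such a segment contains no hole and no cross, so $Q$ is an arm. Either $Q$ is a sink of this segment, or it is a sink of the controlled black edge $e(Q)$, and then it points away from $X$ by $(*)$. In both cases, $Q$ receives an arrow from the side of $X$. This arrow can only come from $X$ itself. So $X$ emits at least three arrows, and it is a cross. It is plain by the case $k=0$.

\medskip\noindent
\emph{Step 2: proof of $(\mathrm A_k)$.}

The black $k$-edges form disjoint \emph{squares}, centred on the $(k+1)$-nodes. Call such a square \emph{standard} if its four corners are standard crosses. We claim that if two neighbouring squares of $z+B_{7\cdot2^k}$, with $z\in G_k$, have no $k$-flaw in their convex hull, and one of them is standard, then so is the other.

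Use units of $2^k$, so that the corners lie in rows $1,3$ and columns $1,3,5,7$. They are crosses by Step~1. By conservation along rows, the second coordinate is $+1$ for all the crosses of row $1$, and $-1$ for all those of row $3$. By conservation along columns, the two corners of a column have the same first coordinate. It remains to see that this coordinate alternates between columns $x$ and $x+2$, for $x\in\{1,3,5\}$.

Suppose that it is equal to $a$ in both. By Lemma~\ref{lem:lines}, rows $1$ and $3$ each have a cross in between, with first coordinate $-a$. There are no flaws, so these crosses are in $\Lambda_k$, hence in column $x+1$. Among the columns $x,x+1,x+2$, we thus find two consecutive ones, $x'$ and $x'+1$, whose crosses in rows $1$ and $3$ have first coordinates $+1$ and $-1$ respectively.

The cell $(x',2)$ is not a cross, since its second coordinate would have to differ from both $+1$ and $-1$. If it is a vertical arm, it receives an arrow from the right. If it is a horizontal arm, it receives the label $(+1,+1)$ from below, so it points to the left by the black rule, and again it receives an arrow from the right. Symmetrically, $(x'+1,2)$ receives an arrow from the left. So row $2$ has a cross strictly between these two cells. This cross would be a $k$-flaw, which proves the claim.

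Call \emph{block} a $3\times3$ array of squares whose centre is within distance $2^{k+1}$ of $G_k$. Its convex hull contains at most one $k$-flaw. Call a square \emph{sound} if its convex hull contains none. The $3\times3$ grid graph stays connected when one vertex or one edge is removed. So by the claim, if one sound square of a block is standard, then all of them are. Two blocks with neighbouring centres have a sound square in common. As $G_k$ is connected, any block is joined by such steps to a block around $z_0$, whose squares are standard. Hence the sound squares of all the blocks are standard.

A clear $k$-node $X$ within distance $2^k$ of $G_k$ is a corner of the central square of a block. If this square is sound, we are done. Otherwise, the eight other squares are standard. The row of $X$ joins it without any hole to a corner of the left or of the right square, so the second coordinate of $X$ is standard. Its column gives the first coordinate in the same way.

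\medskip\noindent
\emph{Step 3: drains.} Let $h$ be a half of a controlled $j$-edge $e$, with $j\leq k$. Suppose that the midpoint $M$ is clear and emits an arrow into $h$. Suppose also that $M$ is an arm, or that $h$ and its end contain no $j$-flaw. We show by induction on $j$ that $D(h)$ contains a hole.

If $j=0$, the end of $h$ receives an arrow, so it is not a cross, and it must be a hole. Let $j\geq1$. We may assume that $(M,Q]$ contains no hole. Follow the arrow from $M$. It cannot enter a cross. It cannot pass through $Q$ either, since $Q$ would then be a sink of the black edge $e(Q)$ pointing towards the end of $h$, contrary to $(*)$. So it stops at a sink $t\in(M,Q]$. This arm emits an arrow into a half $h'$ of $e(t)$, which is permitted by $(*)$. By induction, $D(h')\subset D(h)$ contains a hole.

\medskip\noindent
\emph{Step 4: proof of $(\mathrm B_k)$.}

The edge is controlled, so one of its halves, which we call $\bar h$, contains no $k$-flaw even when its end is included. This end is a standard cross, and $M$ is the next cross on the row. By Lemma~\ref{lem:lines}, $b$ is the sign of the row and $\bar h$ has sign $-a$. By Step~3, $D(\bar h)$ contains a hole.

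Let $h$ be the half of sign $a$, and let $A$ be its end. The cell $A$ is clear, since otherwise there would be a collision of type~(b) at $A$. If $h$ contains a hole, then it is primed, hence active. Otherwise, $A$ and $M$ are two crosses of orientation $(a,b)$ with no hole in between, so $h$ contains a cross $t$ of orientation $(-a,b)$. We apply the induction hypothesis to the vertical edge $e(t)$. It shows that the column of $t$ has sign $-a$, so that $t$ is a relay of $h$, and that the half of sign $b$, which is $h[t]$, is active. Hence $h$ is active.
\end{proof}

\section{Sharp Stability}\label{sec:upper}

\subsection{Percolation of the Good Cells}

\begin{lemma}[Frequency of Collisions]\label{lem:collisions}
Fix a phase. Under $\Prob_\epsilon$, for each $k\geq0$:
\begin{enumerate}
\item the midpoint of a given $k$-edge is active with probability at most $C\eta\tau^k$;
\item a given box of side $2^k$ contains a $k$-collision with probability at most $C\left(4^k\epsilon^2+\eta^2\tau^{2k}\right)$.
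\end{enumerate}
\end{lemma}

\begin{proof}
The sets $h$ and $D(\bar h)$ are disjoint. So a half of level $j$ is primed with probability at most $\pi_j$, where $\pi_j=6^j\epsilon^2$ for $j<k_0$ and $\pi_j=2^j\epsilon$ for $j\geq k_0$. As $2<\tau<6$ and $3^{k_0}\epsilon\leq3$, we have $\sum_j\tau^{-j}\pi_j\leq C\eta$. By Lemma~\ref{lem:growth}, the expected number of primed halves in the two relay trees of a $k$-edge is at most $C\eta\tau^k$. This gives the first item.

Collisions of type~(b) contribute at most $4\cdot3^k\epsilon^2$ to the second item. For type~(a), we write the event that $z\in\G_k$ is a $k$-flaw as a union of \emph{witnesses}. These are the event that $z$ is a hole and, if $z\notin\Lambda_k$, the events that $h$ is primed, for $h$ in the two relay trees of $e(z)$. In a box of side $C2^k$, the grid $\G_k$ has at most $C2^k$ cells, and at most $C2^{k-l}$ of them are midpoints of $l$-edges, for each $l<k$. So the probabilities of all the witnesses of this box add up to at most
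\[
C\Bigl(2^k\epsilon+\sum_{l<k}2^{k-l}\eta\tau^l\Bigr)\leq C\left(2^k\epsilon+\eta\tau^k\right).
\]
The independent pairs of witnesses contribute at most the square of this quantity.

Consider two witnesses of distinct cells of $\G_k$. Since the edges form a forest, they depend on disjoint sets of cells, with one exception. They may concern two halves $h_1,h_2$, of levels $1\leq j_1\leq j_2<k_0$, such that $D(\bar h_1)$ and $D(\bar h_2)$ share a $0$-node. In that case, $h_2$ is within distance $C2^{j_2}$ of $h_1$. There are at most $C4^{k-j_1}$ choices for $h_1$, and then at most $C$ choices for $h_2$ at each level $j_2$. Moreover, $h_2$ is disjoint from $h_1\cup D(\bar h_1)$, so both halves are primed with probability at most $6^{j_1}\epsilon^2\cdot2^{j_2}\epsilon$. These pairs contribute at most
\[
C4^k\epsilon^3\sum_{j_1\leq j_2<k_0}(3/2)^{j_1}2^{j_2}\leq C4^k\epsilon^33^{k_0}\leq C4^k\epsilon^2 .\qedhere
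\]
\end{proof}

Let $\delta>0$ be an absolute constant, to be fixed in the next proof, and let $K$ be the largest integer such that $\eta\tau^K\leq\delta$. By~\eqref{eq:scale}, $2^{-K}\asymp\epsilon^\gamma$. For $k\leq K$, we cut $\Z^2$ into boxes of side $2^k$, with corners in $2^k\Z^2$. A box is \emph{bad} if it contains a cell that is not $k$-good. A cell is \emph{$k$-safe} if its box is neither bad nor surrounded by a circuit of bad boxes, diagonal steps being allowed. Being $k$-safe is a decreasing event, and it depends on $\xi$ only through its class modulo $2^{K+2}$.

\begin{lemma}[Safe Cells]\label{lem:safe}
For a suitable $\delta$ and $\epsilon$ small enough, the following holds for each phase and each $k\leq K$. A given cell fails to be $k$-safe with probability at most $\frac124^{k-K}$, and almost surely all the $k$-safe cells lie in the same connected component of $k$-good cells.
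\end{lemma}

\begin{proof}
Since $\tau^2>4$, Lemma~\ref{lem:collisions} bounds the probability that a box is bad by
\[
C\sum_{j\leq k}4^{k-j}\left(4^j\epsilon^2+\eta^2\tau^{2j}\right)\leq C4^{k-K}\left((K+1)4^K\epsilon^2+\delta^2\right),
\]
where $C$ does not depend on $\delta$. Since $\gamma<1$, for a fixed $\delta$ the term $(K+1)4^K\epsilon^2$ tends to $0$ with $\epsilon$. So for $\epsilon$ small enough, this probability is at most $p=C\delta^24^{k-K}$.

Whether a box is bad only depends on the holes within distance $C2^k$ of it. Hence there is an absolute constant $r$ such that $n\geq1$ given boxes are all bad with probability at most $p^{\max(1,n/r)}$. There are at most $Cn8^n$ circuits of length $n$ around a given box. If $\delta$ is small enough, a cell thus fails to be $k$-safe with probability at most $Cp\leq\frac124^{k-K}$, and almost surely there is no infinite path of bad boxes. On that event, by planar duality, two boxes that are not bad can only be disconnected by a circuit of bad boxes surrounding one of them.
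\end{proof}

\subsection{From Irregular Cells to the Besicovitch Distance}

Proposition~\ref{prop:rigidity} controls the crosses, but not the sinks, which can indeed be moved at most edges above level $k_0$. The last point is that each moved sink forces another one higher up, and that this chain has to end at a defect.

\begin{proposition}[Upper Bound]\label{prop:upper}
Let $\epsilon>0$ be small enough. For $\Prob_\epsilon$-almost every $E$ and every $E$-tiling $\omega$, there is a class of phases modulo $2^{K+2}$ on which
\[
d_H\left(\omega,\omega^\xi\right)\leq C\epsilon^\gamma .
\]
\end{proposition}

\begin{proof}
Consider the event that $B_{L2^K+\rho_K}$ contains no hole and that the origin is $k$-safe for all $k\leq K$ and all phases. It is a finite intersection of decreasing events of positive probability, so it has positive probability by Harris' inequality. By ergodicity, it almost surely occurs around some $z_0\in2^{K+2}\Z^2$.

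Given $\omega$, Lemma~\ref{lem:local} provides a class of phases for which the hypotheses of Proposition~\ref{prop:rigidity} hold at $z_0$. Take $\xi$ in this class. By Lemma~\ref{lem:safe}, $G_k$ contains all the $k$-safe cells. The class depends on $\omega$, but there are finitely many classes. So we may assume that, for all of them at once, the densities of holes, of active midpoints and of unsafe cells in each coset of $2^{K+2}\Z^2$ are those given by the ergodic theorem.

Call \emph{segments} the edges of level at most $K$, together with the closed pieces of $\G_{K+1}$ that join consecutive cells of $\Lambda_{K+1}$. We give these pieces the level $K+1$. Call a cell \emph{irregular} if it is of one of the following kinds:
\begin{enumerate}
\item[(i)] a cell of $\Lambda_{K+1}$;
\item[(ii)] a hole;
\item[(iii)] a clear node of level at most $K$ that does not carry its standard cross;
\item[(iv)] a cross at the midpoint of an edge of level at most $K$.
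\end{enumerate}
A segment is irregular if it contains an irregular cell. Any other segment is an edge with standard ends and exactly one sink. We call it \emph{intact} if this sink is its midpoint, and \emph{displaced} otherwise. All the arrows of an intact edge are standard, so $\omega$ and $\omega^\xi$ only differ on irregular or displaced segments.

The midpoint of a displaced edge $e$ is an arm parallel to $e$. It is therefore a sink of the perpendicular segment $e^+$, which has a higher level. This segment is either irregular or displaced, and in the second case its unique sink determines $e$. So the displaced edges form chains of increasing levels. Each chain ends at a sink of an irregular segment, and is determined by this sink.

A chain that ends on a segment of level $m$ covers at most $C2^m$ cells. If this segment contains $n\geq1$ irregular cells, then it has at most $n+1$ sinks by Lemma~\ref{lem:lines}. Hence the segment and its chains cover at most $Cn2^m$ cells, all within a distance $C2^K$. A cell $z$ lies on at most four segments, whose levels are at most
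\[
m(z)=\max\{m\leq K+1: z\in\G_m\}.
\]
It follows that $d_H(\omega,\omega^\xi)$ is at most $C$ times the upper density of the irregular cells, when $z$ is counted with weight $2^{m(z)}$.

The cells of kind~(i) contribute $2^{-(K+1)}$. The grid $\G_m$ has density at most $2^{1-m}$, so the holes contribute at most $2(K+2)\epsilon$. By $(\mathrm A_k)$, a $k$-node of kind~(iii) is not $k$-safe, so these cells contribute at most
\[
\sum_{k\leq K}2^k\cdot4^{-k}\cdot4^{k-K}\leq C2^{-K}.
\]
Finally, for $k<m\leq K+1$, the midpoints $z$ of $k$-edges with $m(z)=m$ have density at most $2^{1-k-m}$. By $(\mathrm B_k)$, those of kind~(iv) are active or not $k$-safe. By Lemmas~\ref{lem:collisions} and~\ref{lem:safe}, their proportion is at most $C\tau^{k-K}$. As $\tau>2$, they contribute at most
\[
C\sum_{k\leq K}(K+1-k)\,2^{-k}\tau^{k-K}\leq C2^{-K}.
\]
Altogether, $d_H(\omega,\omega^\xi)\leq C\left(2^{-K}+K\epsilon\right)\leq C\epsilon^\gamma$.
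\end{proof}

\subsection{Stability Theorem}

\begin{theorem}[Sharp Robinson Stability]\label{thm:main}
Let $\Omega_\F$ be the enhanced Robinson tiling, and let
\[
\gamma=\frac{\ln 2}{\ln 3}\left(1+\frac{\ln(3/2)}{\ln(1+\sqrt2)}\right)=0.9211\ldots
\]
There are constants $c,C>0$ such that, for all $\epsilon\in[0,1]$,
\[
c\,\epsilon^\gamma\leq\sup_{\mu\in\M_\F^\B(\epsilon)}d_B(\mu,\M_\F)\leq C\,\epsilon^\gamma .
\]
In particular, $\Omega_\F$ is $O(\epsilon^\alpha)$-stable under Bernoulli noise if and only if $\alpha\leq\gamma$.
\end{theorem}

\begin{proof}
The supremum vanishes at $\epsilon=0$, is non-decreasing and is at most $1$. So it suffices to treat small positive values of $\epsilon$.

For the lower bound, draw $\xi$ from the Haar measure on pairs of $2$-adic integers, which is almost surely a phase, and draw $E$ independently from $\Prob_\epsilon$. The configuration $\omega$ of Proposition~\ref{prop:lower} has a law $\mu\in\M_\F^\B(\epsilon)$. It is almost surely at distance at least $c\epsilon^\gamma$ from every element of $\Omega_\F$, so $d_B(\mu,\M_\F)\geq c\epsilon^\gamma$.

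For the upper bound, let $\omega$ have law $\mu\in\M_\F^\B(\epsilon)$, with a noise parameter $\epsilon'\leq\epsilon$. If $\epsilon'=0$, then $\mu\in\M_\F$. Otherwise, by Proposition~\ref{prop:upper}, the set
\[
\Phi(\omega)=\left\{\xi: d_H\left(\omega,\omega^\xi\right)\leq C\epsilon^\gamma\right\}
\]
almost surely has positive Haar measure. Shifting $\omega$ by $z$ translates this set by $z$. Given $\omega$, draw $\xi$ from the normalised Haar measure on $\Phi(\omega)$. The law of $(\omega,\omega^\xi)$ is a shift-invariant coupling between $\mu$ and an element of $\M_\F$, so $d_B(\mu,\M_\F)\leq C\epsilon^\gamma$.
\end{proof}

\begin{remark}[Scope of the Result]
The theorem concerns these specific local rules under an independent noise. The conjugacy results of~\cite{GS23} preserve polynomial stability but may lower the exponent, and we do not know whether $\gamma$ is the same for all the sets of rules that define this SFT. As for the question of linear stability raised there, the theorem gives a negative answer for the enhanced Robinson tiling, and makes no claim about other aperiodic SFTs.
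\end{remark}

\begin{thebibliography}{9}

\bibitem{Ber66}
R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{DRS12}
B.~Durand, A.~Romashchenko and A.~Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.

\bibitem{GS23}
L.~Gayral and M.~Sablik, \emph{On the Besicovitch-stability of noisy random tilings}, Electron. J. Probab. \textbf{28} (2023), article no.~25, 1--38. arXiv:2104.09885.

\bibitem{GS22}
L.~Gayral and M.~Sablik, \emph{Arithmetical hierarchy of the Besicovitch-stability of noisy tilings}, arXiv:2209.01949.

\bibitem{Har60}
T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Mie97}
J.~Mi\k{e}kisz, \emph{Stable quasicrystalline ground states}, J. Stat. Phys. \textbf{88} (1997), 691--711.

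\bibitem{MR86}
J.~Mi\k{e}kisz and C.~Radin, \emph{The unstable chemical structure of quasicrystalline alloys}, Phys. Lett. A \textbf{119} (1986), 133--134.

\bibitem{Rob71}
R.~M.~Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem{WC21}
J.~D.~Watson and T.~S.~Cubitt, \emph{Computational complexity of the ground state energy density problem}, arXiv:2107.05060.

\end{thebibliography}

\end{document}
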